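\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\V}{{\cal V}}
\newcommand{\Tin}{T_{\rm in}}
\newcommand{\Tout}{T_{\rm out}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Bloch oscillations of a strongly coupled impurity of arbitrary mass\\ in the Tonks-Girardeau gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A mobile impurity pulled through a one-dimensional fluid by a small force $F$ has been predicted to perform Bloch oscillations [Phys. Rev. Lett. 102, 070402 (2009)]. Gamayun, Lychkovskiy and Cheianov [Phys. Rev. E 92, 016102 (2015)] objected that the prediction relies on adiabaticity, which had not been justified for this gapless system in the thermodynamic limit. The case of a light impurity has remained in dispute. We prove that in the Tonks-Girardeau gas the oscillations occur for every mass ratio, provided the impurity-gas coupling $g$ is large enough. For any prescribed number of periods the impurity moves forward and backward in alternate half-periods, each time by a distance of order $1/(gF)$. This holds uniformly in the system size and for all $0<F\le g^{-3}$, so the thermodynamic limit may be taken before the limit of small force. The initial state may carry a small excitation energy independent of the system size. The proof uses neither integrability, nor a truncation of the Hilbert space, nor an effective low-energy theory.
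\end{abstract}

\maketitle

There are two conflicting pictures of a mobile impurity pulled through a one-dimensional fluid by a small constant force. According to Refs.~\cite{GK,SGK,SKGL}, the impurity follows the lower edge of the many-body spectrum, which is periodic in momentum, and therefore performs Bloch oscillations without a lattice. According to the kinetic theory of Ref.~\cite{GLC}, a light impurity weakly coupled to the Tonks-Girardeau gas does not oscillate. The Comment \cite{Comment} defended the first picture with a truncated model. The Reply \cite{Reply} pointed out that this model has a gap which the many-body system lacks. It left open whether a force that stays finite in the thermodynamic limit can be regarded as small.

Later work has sharpened the question. Within an effective theory, Ref.~\cite{LGC} found that the state vector follows the ground state only if $F=O(1/N)$, where $N$ is the number of host particles. It explicitly left the oscillations of a light impurity undecided. Reference~\cite{SGK16} argued that local equilibrium near the impurity should suffice, and treated the impurity as a mobile Josephson junction. Oscillations have been observed for equal masses in short systems \cite{Meinert}, and have been derived from generalized hydrodynamics at the integrable point \cite{Scopa}. To our knowledge they have not been derived from the microscopic dynamics for unequal masses in the thermodynamic limit.

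Here we give such a derivation at strong coupling. The closest earlier result is due to Lamacraft \cite{Lamacraft}. He found by bosonization that the phase jump across an almost opaque impurity is pinned to the total momentum, so that tunneling produces a cosine band. We prove this pinning for all low-energy states of the microscopic model, and use it to control the driven dynamics. There is no contradiction with Ref.~\cite{GLC}, which concerns weak coupling, or with Ref.~\cite{LGC}, since we never need the state to be close to the ground state in norm.

{\em Model and result.} We set $\hbar$, the host mass and the host density to one. The ring then has length $L=N$ and $k_{\rm F}=\pi$. For odd $N$, which we assume, the gas is equivalent to free fermions with periodic boundary conditions. In terms of the host coordinates $y_j$ relative to the impurity,
\be\label{H}
H(Q)=\frac12\sum_j p_j^2+\frac{(Q-P)^2}{2M}+g\sum_j\delta(y_j),\qquad P=\sum_jp_j,\qquad Q=Ft .
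\ee
Here $M$ is the impurity mass. The impurity velocity is $v=(Q-P)/M$, and its mean displacement in the state $\Psi(t)$ is $X(t)=\int_0^t\la v\ra\,dt'$. Let $E_g$ be the ground state energy of $H(0)$.

{\bf Theorem.} {\em For every $M>0$ there are constants $0<A_-\le A_+$ with the following property. Given $N_B\ge1$ and $\eta>0$, there are $g_0,\varepsilon_0>0$ such that, whenever
\[
g\ge g_0,\qquad 0<F\le g^{-3},\qquad N\ge g^4,\qquad \|(H(0)-E_g)\Psi(0)\|\le\varepsilon_0 ,
\]
one has
\be\label{main}
\Big|X(t)-\frac1g\int_0^tA(t')\sin (Ft')\,dt'\Big|\le\frac{\eta}{gF}\qquad\text{for }0\le t\le \frac{2\pi N_B}{F},
\ee
with some continuous function $A(t)\in[A_-,A_+]$.}

Take $\eta<A_-$. Then the displacement between $Ft=j\pi$ and $Ft=(j+1)\pi$ has the sign $(-1)^j$. Its magnitude lies between $2(A_--\eta)/(gF)$ and $2(A_++\eta)/(gF)$. No condition relates $F$ to $N$.

The proof has two parts. We first express the velocity through a tunneling amplitude $\tau$ of the impenetrable impurity. We then show that $\tau$ is asymptotically real, and bounded away from zero, in all low-energy states. Constants $C,c>0$ depend only on $M$ unless stated otherwise. They never depend on $N$, $g$ or $F$.

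{\em Preliminaries.} We restrict wave functions to the simplex $\Omega=\{0<y_1<\dots<y_N<L\}$. Let $\V$ be the space of functions in $H^1(\Omega)$ that vanish where two host particles meet. The remaining faces are the contact faces $\Gamma_+=\{y_1=0\}$ and $\Gamma_-=\{y_N=L\}$. Both are parametrized by the other $N-1$ coordinates, and $w_\pm$ denotes the trace of $w$ on $\Gamma_\pm$. The kinetic form is
\[
T[w]=\frac12\sum_j\|\partial_jw\|^2+\frac1{2M}\|\partial_Xw\|^2,\qquad \partial_j=\frac{\partial}{\partial y_j},\quad \partial_X=-\sum_j\partial_j .
\]
Each of these $N+1$ derivatives moves one particle in the laboratory frame.

The substitution
\[
\Psi=G_Q\varphi,\qquad G_Q=\exp\Big(\frac{iQ}{N+M}\sum_jy_j\Big),
\]
turns $v$ into $Q/(N+M)-P/M$ and $H(Q)$ into $H_\theta+Q^2/[2(N+M)]$. The operator $H_\theta$ has the form $T[\varphi]+g\|\varphi_+\|^2$ on
\[
\V_\theta=\{\varphi\in\V:\ \varphi_-=e^{-i\theta}\varphi_+\},\qquad \theta=\frac{QN}{N+M}.
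\]

At $g=\infty$ this becomes the Dirichlet operator $H_\infty$, with ground state $\Phi>0$ and ground state energy $E\ge E_g$. In suitable linear coordinates $H_\infty$ is the Dirichlet Laplacian of a convex polytope. Hence its domain is $H^2\cap H^1_0$ \cite{Grisvard}, and $\log\Phi$ is concave \cite{BL}. For $w\in H_0^1$ we have the ground state representation
\be\label{gsr}
T[w]-E\|w\|^2=\sum_i\frac1{2m_i}\|\Phi\,\partial_i(w/\Phi)\|^2 ,
\ee
where the sum runs over all $N+1$ particles, with masses $m_i$. The ground state of $N+1$ free fermions, used as a trial function, gives $E\le\pi^2N/6+C$.

Next, $k$ fermions on an interval of length $\ell$ with free ends have kinetic energy at least
\be\label{bracket}
\frac{\pi^2}{6}\ell x^3\ \ge\ \frac{\pi^2}{2}(k-1)-\frac{\pi^2}{3}\ell+\frac{\pi^2}6\ell\,(x-1)^2(x+2),\qquad x=\frac{\max(k-1,0)}{\ell}.
\ee
Call the impurity and a fixed number of its nearest neighbors {\em inner}, call the other particles {\em outer}, and split $T=\Tin+\Tout$ accordingly. If $w\in H^1(\Omega)$ vanishes where two outer particles meet, then (\ref{bracket}) gives
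\be\label{out}
\Tout[w]\ge (E-C)\|w\|^2 .
\ee
This holds at each fixed position of the inner particles, with $C$ depending on their number. Take the inner set to be the impurity and the particles $N,1,2$. We fix $\lambda$ so large that, for all such $w$,
\be\label{a}
a[w]:=T[w]-(E-\lambda)\|w\|^2\ \ge\ \Tin[w]+\|w\|^2 .
\ee
We write $a(\cdot,\cdot)$ for the corresponding sesquilinear form, antilinear in the first argument.

Let $N_I$ count the host particles in an interval $I\subset(0,L)$. Apply (\ref{bracket}) to $I$ and to the two complementary intervals. For $w\in\V$ this gives
\be\label{density}
\|(N_I-|I|)w\|^2\le C(1+|I|)\,a[w],\qquad\quad \|N_I^{3/2}w\|^2\le Ca[w]\ \text{ if }|I|=1 .
\ee

{\em Contact amplitudes.} Let $\psi=(H_\infty-E+\lambda)^{-1}\chi$ with $\chi\in L^2$. Green's formula reads
\be\label{green}
\la w|\chi\ra=a(w,\psi)+\la w_+|f_+\ra+\la w_-|f_-\ra\quad(w\in\V),\qquad f_\pm=\frac{\partial_r\psi}{2m_r}\Big|_{\Gamma_\pm}.
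\ee
Here $m_r=M/(M+1)$, and $r$ is the distance from the impurity to its right ($+$) or left ($-$) neighbor. The derivative $\partial_r$ keeps the center of mass of this pair, and all other particles, fixed. The tunneling amplitude and a smoothed version of it are
\[
\tau=\la f_+|f_-\ra,\qquad \tau_\delta(\psi)=\la S^\delta_+\psi|S^\delta_-\psi\ra,\qquad S_\pm^\delta\psi=\frac1{2m_r\delta}\int_\delta^{2\delta}\psi\,\frac{dr}r ,
\]
where $\psi$ is set to zero outside $\Omega$. The Cauchy-Schwarz inequality gives $\|S_\pm^\delta\|\le C\delta^{-3/2}$.

{\bf Lemma 1.} {\em (i) $\|f_\pm\|\le C\|\chi\|$ and $\|f_\pm-S^\delta_\pm\psi\|\le C\delta^{1/2}\|\chi\|$. (ii) Each of $f_\pm$ is the trace, on whichever contact face we choose, of some $e\in\V$ that vanishes on the other contact face and obeys $a[e]\le C\|\chi\|^2$.}

{\em Proof.} A real function $u\in H^2\cap H^1_0$ on a polygon satisfies $\int u_{xx}u_{yy}=\int u_{xy}^2$ \cite{Grisvard}. Applied to plane sections of $\Omega$, this gives $\re\la\partial_i^2\psi|\partial_j^2\psi\ra=\|\partial_i\partial_j\psi\|^2$ for any two particles. Hence $a[\partial_i\psi]=-\re\la\partial_i^2\psi|\chi\ra$. The function $\partial_i\psi$ vanishes on all faces that do not involve particle $i$. For inner $i$ we may therefore use (\ref{a}), which gives $\|\partial_i^2\psi\|^2\le Ca[\partial_i\psi]$. Thus
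\be\label{H2}
a[\partial_i\psi]\le C\|\chi\|^2\quad(i\text{ inner}),\qquad \|\partial_r^2\psi\|\le C\|\chi\| .
\ee

A line of increasing $r$ meets $\Omega$ in a segment $(0,r_*)$, and $\psi$ vanishes at both ends. For $r\le2\delta$ we claim that
\[
|\psi(r)/r-\partial_r\psi(0)|^2\le C\delta\int|\partial_r^2\psi|^2dr .
\]
If $r_*\ge2\delta$, this is Taylor's formula. Otherwise it holds because $\partial_r\psi$ has zero mean on the segment. Integration over the face proves the second bound in (i), and $\delta=1$ gives the first.

For (ii), put $r_-=L-y_N$, $r_+=y_2-y_1$, $l=r_-+y_1+r_+$ and
\[
e=\frac{r_+\partial_1\psi-r_-\partial_X\psi}{2m_r\,l}.
\]
The vector field $(r_+\partial_1-r_-\partial_X)/l$ is tangent to every face except $\Gamma_+$, where it increases $r$ at unit rate. So $e_+=f_+$, and all other traces of $e$ vanish. The coefficients of the field are bounded, depend only on inner coordinates, and have gradients $O(1/l)$. Since (\ref{out}) holds at fixed inner coordinates,
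\[
a[e]\le C\sum_{i=1,X}\big(a[\partial_i\psi]+\|\partial_i\psi/l\|^2\big).
\]
These $\partial_i\psi$ vanish at $y_2=y_3$ and can be continued by zero beyond that face. The radial Hardy inequality in the octant of the three gaps $r_-,y_1,r_+$ then gives $\|\partial_i\psi/l\|^2\le C\Tin[\partial_i\psi]$. By (\ref{H2}), $a[e]\le C\|\chi\|^2$.

Now exchange the identities of the impurity and its right neighbor, keeping all positions fixed. This moves the trace $f_+$ to $\Gamma_-$ and changes $T[e]$ by at most $C\Tin[e]$. The case of $f_-$ follows by reflection. $\Box$

By a {\em low-energy sequence} we mean normalized functions $\varphi\in H_0^1(\Omega)$ with $N\to\infty$ and $T[\varphi]-E\to0$. If $\varphi$ is such a sequence, so is $|\varphi|$. The main static input is the following statement, which we prove after the Theorem.

{\bf Proposition.} {\em There are $c_0,\delta_0>0$, depending only on $M$, such that for every $\delta\le\delta_0$ and every low-energy sequence}
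\be\label{prop}
\tau_\delta(\varphi)-\tau_\delta(|\varphi|)\to0,\qquad \liminf\tau_\delta(|\varphi|)\ge c_0 .
\ee

{\em Proof of the Theorem.} In this proof constants may also depend on $N_B$. Write $\Psi(t)=G_Q\varphi$, $U=\la H(Q)\ra$ and $\chi=(H_\theta-E+\lambda)\varphi$, and take $\varepsilon_0\le1$. We have
\[
U(0)\le E+\varepsilon_0,\qquad \dot U=F\la v\ra,\qquad \|v\Psi\|^2\le Ca[\varphi]\le C(U-E+\lambda).
\]
Hence $a[\varphi]\le C$ for $Q\le2\pi N_B$. By Duhamel's formula, $\|(H(Q)-E)\Psi\|$ grows at a rate of at most $F\|v\Psi\|$. Its initial value is at most $\lambda+1$, so $\|\chi\|\le C$ as well.

Let $\psi$, $f_\pm$ and $\tau$ be associated with this $\chi$. Put $d=\varphi-\psi$, $b=\varphi_+$ and $f=f_++e^{i\theta}f_-$. For $w\in\V_\theta$ we have $a(w,\varphi)+g\la w_+|b\ra=\la w|\chi\ra$. Subtracting (\ref{green}) gives
\be\label{d}
a(w,d)+g\la w_+|b\ra=\la w_+|f\ra\qquad(w\in\V_\theta).
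\ee
Lemma 1 provides $e\in\V_\theta$ with $e_+=f$ and $a[e]\le C$. Set $d'=d-e/g$ and $b'=b-f/g$. Equation (\ref{d}) with $w=d'$ reads $a[d']+g\|b'\|^2=-a(d',e)/g$. Therefore
\be\label{small}
a[d]+a[d']\le Cg^{-2},\qquad \|b'\|\le Cg^{-3/2}.
\ee

We now relate the velocity to the flux of host particles through the impurity. For $B=\sum_jh(y_j)$ with real Lipschitz $h$, let $J_B[w]=2\,\im a(Bw,w)$. Then
\[
a[e^{isB}w]=a[w]+sJ_B[w]+s^2q_B[w],\qquad q_B[w]=\Big\la w\Big|\frac12\sum_jh'(y_j)^2+\frac1{2M}\Big(\sum_jh'(y_j)\Big)^2\Big|w\Big\ra .
\]
Since $a\ge0$ on $\V$, it follows that $J_B^2\le4a\,q_B$.

Let $B_R$ correspond to the function $h$ with $h(0)=1/2$ and $h(L)=-1/2$ that vanishes on $[R,L-R]$ and is linear on the two end intervals. We take $R=g^3$. For $B=B_R+\sum_jy_j/(N+M)$, Eq.~(\ref{density}) gives $q_B[\varphi]\le C/R$. The second term of $B$ contributes $\la\varphi|P|\varphi\ra/M$ to $J_B[\varphi]$. Consequently
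\be\label{J}
J_{B_R}[\varphi]=\la v\ra+O(R^{-1/2}),\qquad \la B_R\ra=O(R^{1/2}).
\ee
The second estimate follows from (\ref{density}) and $B_R=(2R)^{-1}\int_0^R(N_{(0,s)}-N_{(L-s,L)})\,ds$.

On $\Gamma_\pm$ we have $B_R=B_R^0\pm1/2$, where $B_R^0$ is the sum over the other $N-1$ particles. Use (\ref{green}) with $w=B_R\varphi$. By (\ref{d}), $a(B_R\psi,d)=0$, and so
\[
\la B_R\varphi|\chi\ra=a(B_R\varphi,\varphi)-a(B_Rd,d)+\la B_R^0b|f\ra+\tfrac12\la b|f_+-e^{i\theta}f_-\ra .
\]
The function $(B_R-B_1)d$ lies in $\V_\theta$. Inserting it in (\ref{d}) gives $2\,\im\la(B_R^0-B_1^0)b|f\ra=J_{B_R}[d]-J_{B_1}[d]$. Using also $f=g(b-b')$, we obtain the exact identity
\be\label{flux}
\frac{d\la B_R\ra}{dt}=2\,\im\la B_R\varphi|\chi\ra=J_{B_R}[\varphi]-J_{B_1}[d]-2g\,\im\la B_1^0b|b'\ra+\im\la b|f_+-e^{i\theta}f_-\ra .
\ee

We estimate the last three terms. First, $|J_{B_1}[d]|\le Ca[d]\le Cg^{-2}$ by (\ref{density}). Second, let $n_0$ count the other $N-1$ particles within unit distance of the impurity, so that $|B_1^0|\le n_0$. For $w\in\V$ we have $|w_+|^2\le2\int|w||\partial_1w|\,dy_1$. Together with (\ref{a}) and (\ref{density}), this gives $\|n_0^{3/4}w_+\|^2\le Ca[w]$. H\"older's inequality and (\ref{small}) then yield
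\[
g\,|\la B_1^0b|b'\ra|\le g\,\|n_0^{3/4}b\|\,\|n_0^{3/4}b'\|^{1/3}\|b'\|^{2/3}\le Cg^{-4/3}.
\]
Third, the last term of (\ref{flux}) equals $-(2/g)\,\im(e^{i\theta}\tau)+O(g^{-3/2})$. Combining (\ref{J}) and (\ref{flux}), we find
\be\label{velocity}
\la v\ra=\frac2g\,\im\big(e^{i\theta}\tau\big)+\frac{d\la B_R\ra}{dt}+O(g^{-4/3}).
\ee
Since $FR^{1/2}\le g^{-3/2}$, integration gives
\be\label{work}
U(t)-U(0)=FX(t)=\frac{2F}{g}\int_0^t\im\big(e^{i\theta}\tau\big)\,dt'+O(g^{-4/3}).
\ee

The important consequence of (\ref{work}) is that the absorbed energy is only $O(1/g)$, however slowly the system is driven. We have $a[\varphi]=a[\psi]+a[d]$ and $\|\psi\|=1+O(1/g)$. It follows that
\[
T[\psi]-E\|\psi\|^2\le\varepsilon_0+O(1/g).
\]
So along any admissible sequence of parameters and times with $g\to\infty$ and $\varepsilon_0\to0$, the functions $\psi/\|\psi\|$ form a low-energy sequence. By Lemma 1, $|\tau-\tau_\delta(\psi)|\le C\delta^{1/2}$. Applying (\ref{prop}) and then letting $\delta\to0$, we get $\im\tau\to0$ and $\liminf\re\tau\ge c_0$.

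For an upper bound, project $\psi$ onto the spectral subspace $H_\infty\le E+1$. This changes $\tau_\delta$ by $o(1)$. Lemma 1 applies to the projected function with $\|\chi\|\le\lambda+2$. Hence $\limsup|\tau|\le C_0$, with $C_0$ independent of $N_B$.

The sequence was arbitrary, so these bounds hold uniformly in all admissible parameters and times. Put $A_-=2c_0$ and $A_+=2C_0$, and let $A(t)$ be $2\,\re\tau(t)$ truncated to $[A_-,A_+]$. Since $\theta=Ft+O(1/N)$, Eq.~(\ref{work}) gives (\ref{main}). $\Box$

As a check, for $M=1$ and $\psi=\Phi$ one has $\tau\to\pi^2/3$. Equation (\ref{velocity}) then reproduces the slope of the known strong-coupling band $-(4\pi^2/3g)\cos^2(Q/2)$ of the integrable model \cite{McGuire,Lamacraft}.

{\em Pinning of the phase.} We turn to the Proposition, which concerns $g=\infty$ only. Let $E(N')$ be the Dirichlet ground state energy of $N'$ host particles on the same ring. The transformation $G_Q$ shows that $E(N')$ bounds the energy from below at every total momentum. Put ${\cal E}(N')=E(N')-\pi^2N'/2$. By (\ref{bracket}), ${\cal E}(N')\ge{\cal E}(N)-C$ for all $N'$.

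{\bf Lemma 2.} {\em If $N'-L$ stays bounded as $L\to\infty$, then ${\cal E}(N'+1)\le{\cal E}(N')+o(1)$.}

{\em Proof.} Let $\Phi'$ be the ground state of $N'$ particles. The bounds (\ref{a}) and (\ref{density}) hold for it, with constants depending on $N'-L$. Let $\hat c_k^\dagger$ create a fermion in the state $e^{iky}u(y)$. Here $u(y)=\ell^{-1/2}u_0(y/\ell)$, and $u_0\ge0$ is a smooth, normalized, unimodal bump supported in $(0,1)$.

Use $\hat c_k^\dagger\Phi'$ as a trial state at $Q=k$. Commuting $\hat c_k^\dagger$ through (\ref{H}) adds the energy $k^2/2$. Every other term contains a derivative of $u$ and at most one factor of $P$, and $\|P\Phi'\|\le C$. Thus
\[
E(N'+1)\le E(N')+\frac{k^2}2+\frac{C(1+|k|)}{\ell\,\|\hat c_k^\dagger\Phi'\|}.
\]
Write $u^2$ as a superposition of indicator functions of intervals. Then (\ref{density}) gives
\[
\int\frac{dk}{2\pi}\,\|\hat c_k\Phi'\|^2=\Big\la\sum_ju(y_j)^2\Big\ra=1+O(\ell^{-1/2}).
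\]
Fix $q\in(0,1)$. The integral of $\|\hat c_k^\dagger\Phi'\|^2=1-\|\hat c_k\Phi'\|^2$ over $|k|\le\pi+q$ is at least $2q-O(\ell^{-1/2})$. For large $\ell$, some $k$ in this range therefore has $\|\hat c_k^\dagger\Phi'\|^2\ge cq$. Now let $L\to\infty$, then $\ell\to\infty$, and then $q\to0$. $\Box$

The next lemma shows that the total momentum modulo $2k_{\rm F}$ can be measured near the impurity. Its proof adapts Fock-space localization \cite{DG}, with an auxiliary Fermi sea in place of the vacuum.

{\bf Lemma 3.} {\em For each $R\ge1$ there is a number-conserving contraction $Z_0$, acting only on the host particles within distance $2R+1$ of the impurity, with the following property. For every low-energy sequence, uniformly in $0\le Q\le2\pi$,}
\be\label{Z}
\la G_Q\varphi|\,e^{iP}Z_0\,|G_Q\varphi\ra=1+O(1/R)+o(1).
\ee

{\em Proof.} Add a second species of free fermions which does not interact with the impurity. Prepare it in the Fermi sea of $N-D$ particles, where $D$ is even and $R^2\le D\le R^2+2$. The enlarged Hamiltonian is the kinetic energy of both species plus $(Q-P_1-P_2)^2/2M$, with the Dirichlet condition on species 1 only.

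Apply to the product state the unitary operator
\[
V=\exp\Big(-i\sum_j\vartheta(y_j)\,\sigma^y_j\Big),
\]
where the Pauli matrix acts on the species index. The angle $\vartheta$ equals $0$ within distance $R$ of the impurity and $\pi/2$ beyond distance $2R$, and $|\vartheta'|\le C/R$. So $V$ exchanges the two species far from the impurity and respects the Dirichlet condition.

Conjugation by $V$ shifts $p_j$ by $-\vartheta'(y_j)\sigma_j^y$. The terms linear in $\sigma^y$ change the particle number of each species and have zero expectation. Let $\gamma_1,\gamma_2$ be the one-body density matrices of the two species. Then
\[
\Big\la\Big(\sum_j\vartheta'(y_j)\sigma^y_j\Big)^2\Big\ra={\rm Tr}\,\vartheta'\gamma_1\vartheta'(1-\gamma_2)+{\rm Tr}\,\vartheta'\gamma_2\vartheta'(1-\gamma_1)\le{\rm Tr}\,\vartheta'^2(\gamma_1+\gamma_2)\le\frac CR .
\]
The same bound controls $\sum_j\vartheta'(y_j)^2$. Hence $V$ raises the energy by at most $C/R$.

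Let ${\cal K}$ be the sum of $|k^2-\pi^2|/2$ over the particles and holes of species 2, counted from the $N$-particle Fermi sea. Before the rotation ${\cal K}=O(D^2/L)$. At fixed occupation numbers of species 2, the rest of the system has energy at least $E(N_1)$. In the rotated state we therefore have
\be\label{cool}
\la{\cal K}\ra+\la{\cal E}(N_1)-{\cal E}(N)\ra\le C/R+o(1).
\ee
The operator $V^\dagger N_1V-N_2$ is a one-body operator supported within distance $2R$ of the impurity. Its norm on the product state is therefore $O(R)$. So in the rotated state $N-2D\le N_1\le N$, except with probability $O(R^2/D^2)$. In this range ${\cal E}(N_1)\ge{\cal E}(N)-o(1)$ by Lemma 2. Hence (\ref{cool}) gives $\la{\cal K}\ra\le C/R+o(1)$.

The momentum $k$ of each particle or hole lies within $|k^2-\pi^2|/\pi$ of $\pi$ or $-\pi$. The number of particles and holes has the parity of $N_2-N$. It follows that $Y=(-1)^{N_2-N}e^{iP_2}$ satisfies
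\[
|\la Y\ra-1|\le2\la{\cal K}\ra/\pi .
\]
Finally, $(-1)^NV^\dagger YV$ is the second quantization of a one-body unitary. On functions supported beyond distance $2R+1$, this unitary acts as $-e^{ip}$ on species 1 and as the identity on species 2. Thus
\[
V^\dagger YV=(-1)^{N+N_1}e^{iP_1}\tilde Z ,
\]
where the unitary $\tilde Z$ acts only within distance $2R+1$. Let $Z_0$ be the partial expectation of $\tilde Z$ in the auxiliary Fermi sea. Before the rotation $N_1=N$, and (\ref{Z}) follows. $\Box$

To use Lemma 3 we introduce new coordinates. Fix a large integer $K$. For $k=0,\dots,2K$, declare inner the impurity, its $k$ nearest neighbors on the left and its $2K-k$ nearest neighbors on the right. Let $\omega$ be the configuration of the outer particles up to translation, and let $\ell(\omega)$ be the length of the gap that contains the inner particles. Measured from the left end of this gap, the inner positions form a point $z$ of the simplex
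\[
\Delta_\ell=\{0<z_1<\dots<z_{2K+1}<\ell\},
\]
with the impurity at $z_{k+1}$.

For each $k$, the variables $(\omega,z)$ cover all of $\Omega$ with unit Jacobian, and their range does not depend on $k$. Let $\varphi_k(\omega,z)$ be $\varphi$ written in the $k$th set of coordinates. The hyperplane $z_{K+1}=z_{K+2}$ is $\Gamma_+$ for $k=K$ and $\Gamma_-$ for $k=K+1$. Thus $\tau_\delta$ compares $\varphi_K$ with $\varphi_{K+1}$ at the same $\omega$.

Two consequences of (\ref{density}) will be used. For $\Lambda\ge8K$, the probability that $\ell>\Lambda$ is $O(1/\Lambda)$. For $k=K$, the probability that an outer particle lies within distance $2R+2$ of the impurity is $O(R/K)$. Let $\Pi$ project onto the complement of the latter event.

In the laboratory frame, $e^{iP}Z_0\Pi$ rearranges the inner host particles and moves the impurity to the right by exactly one unit of length. It leaves $\omega$ unchanged. It is therefore a sum of contractions $W_k(\omega)$ on $L^2(\Delta_\ell)$, where $k$ is the final number of inner particles to the left of the impurity.

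Summing the $y_j$ in the $k$th set of coordinates gives
\[
G_Q=\exp\Big(iQ\big[\kappa(\omega)+k-z_{k+1}+O\big(K(1+\ell)/N\big)\big]\Big),
\]
with $\kappa$ independent of $k$ and $z$. Hence (\ref{Z}) becomes
\[
\sum_ke^{iQ(K+1-k)}\la\varphi_k|W_k\varphi_K\ra=1+O\big(R^{-1}+\sqrt{R/K}\big)+o(1).
\]
Averaging over $Q\in[0,2\pi]$ selects $k=K+1$. We take $R=K^{1/3}$ and $W=W_{K+1}$, and conclude that
\be\label{W}
\|\varphi_{K+1}-W\varphi_K\|\le CK^{-1/6}+o(1).
\ee
The operator $W$ is the same for all low-energy sequences, and it commutes with functions of $\omega$.

{\em The amplitude is real.} Let $\hat\Phi_k(\omega,\cdot)$ be $\Phi_k(\omega,\cdot)$ normalized in $L^2(\Delta_\ell)$. It is log-concave. For a log-concave probability density on a convex set of diameter $D$, the variance of any function is at most $(D/\pi)^2$ times the mean square of its gradient \cite{FNT}.

Apply this inequality to $\varphi/\Phi$ at each $\omega$ with $\ell\le\Lambda$. Use (\ref{gsr}), and then let $\Lambda\to\infty$. For $k=K,K+1$ we obtain functions $u_k(\omega)$ such that, in $L^2$,
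\be\label{factor}
\varphi_k=u_k\hat\Phi_k+o(1),\qquad |\varphi_k|=|u_k|\hat\Phi_k+o(1).
\ee
Consequently
\be\label{fiber}
\tau_\delta(\varphi)=\int\bar u_Ku_{K+1}\,\tau_\omega\,d\omega+o(1),\qquad \tau_\delta(|\varphi|)=\int|u_K||u_{K+1}|\,\tau_\omega\,d\omega+o(1).
\ee
Here $\tau_\omega$ is the scalar product of $S_+^\delta\hat\Phi_K$ and $S_-^\delta\hat\Phi_{K+1}$ at fixed $\omega$, so that $0\le\tau_\omega\le C\delta^{-3}$.

Write (\ref{W}) for $\varphi$ and for $|\varphi|$. Multiply the second relation by the phase $e^{i\arg u_K}$ and subtract it from the first. This gives
\[
\big\|u_{K+1}-e^{i\arg u_K}|u_{K+1}|\big\|\le CK^{-1/6}+o(1).
\]
The two expressions in (\ref{fiber}) therefore differ by at most $C\delta^{-3}K^{-1/6}+o(1)$. Since $K$ is arbitrary, the first statement in (\ref{prop}) follows.

{\em The amplitude does not vanish.} It remains to exclude an orthogonality catastrophe between the two sides of the impurity. Let $\rho_k(\omega)=\|\varphi_k(\omega,\cdot)\|$. By (\ref{W}),
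\[
\|\min(\rho_K,\rho_{K+1})\|\ge1-CK^{-1/6}-o(1).
\]
Let $\zeta_0$ be this minimum multiplied by a smooth cutoff in $\ell$, which equals one on $[2,\Lambda]$ and vanishes outside $(1,\Lambda+1)$. We now fix $K$ and then $\Lambda$, depending only on $M$, so that $\|\zeta_0\|\ge1/2$ for large $N$. This is possible by the two probability estimates above. From here on, constants may depend on $K$ and $\Lambda$, but not on $\delta$.

Consider functions $w(\omega)$ that vanish where two outer particles meet. By (\ref{bracket}), the form $\Tout[w]-(E-C)\|w\|^2$ is nonnegative on them. Its values on $\rho_K$ and $\rho_{K+1}$ are bounded, because $\Tout[\rho_k]\le\Tout[\varphi]\le E+1$. Its values on the minimum and the maximum of these two functions have the same sum. Localization in $\ell$ adds only $O(1)$. Hence $\zeta=\zeta_0/\|\zeta_0\|$ obeys
\be\label{zeta}
\Tout[\zeta]\le E+C,\qquad \rho_K\rho_{K+1}\ge\zeta^2/4 .
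\ee
At each $N$ we may approximate $\zeta$ in $H^1$ by smooth functions with compact support in $\{1<\ell<\Lambda+1\}$. The bound (\ref{lower}) below is continuous in $\zeta\in L^2$. So we can treat $\zeta$ as such a function when proving it.

Take $k=K$ or $K+1$, and write $z=(r,\xi)$. Here $r=z_{K+2}-z_{K+1}$, while $\xi$ consists of the center of mass of this pair and the other inner positions. Fix $r_0>0$ and a real, smooth, normalized bump $\beta(\xi)$. We choose them so that on the support of $\beta$, for $0<r\le2r_0$, the inner particles are ordered and lie in a compact subset of $(0,1)$, and only the pair can approach contact. Define
\[
\mu_k(r)=\int\zeta^2\beta^2\,\log\hat\Phi_k(\omega,r,\xi)\,d\omega\,d\xi,\qquad 0<r<2r_0 .
\]

We first bound $\mu_k$ at one point. Let $\alpha(r)$ be a real normalized bump supported in $(r_0,2r_0)$. By (\ref{zeta}), $T[\zeta\alpha\beta]\le E+C$. (The cross term from the particle at the left end of the gap vanishes, since $\alpha\beta$ is real and has compact support.) Equation (\ref{gsr}) then gives
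\[
\int\zeta^2\alpha^2\beta^2\,|\nabla_z\log\hat\Phi_k|^2\le C .
\]
For $\ell\le\Lambda+1$, normalization forces $\sup_z\hat\Phi_k\ge c$. Concavity of $\log\hat\Phi_k$ then gives $\log\hat\Phi_k\ge-C-C|\nabla_z\log\hat\Phi_k|$. Thus $\int\alpha^2\mu_k\,dr\ge-C$, and so $\mu_k(r_1)\ge-C$ for some $r_1\in(r_0,2r_0)$.

We now carry this bound to the contact face. Write $H_\infty=-\partial_r^2/2m_r+H_\parallel$, where $H_\parallel$ acts on $\omega$ and $\xi$. Integration by parts and the inequality $\nabla(w^2/\Phi)\cdot\nabla\Phi\le|\nabla w|^2$ give
\[
\frac1{2m_r}\int\zeta^2\beta^2\,\frac{\partial_r^2\Phi}{\Phi}=\int\zeta^2\beta^2\,\frac{(H_\parallel-E)\Phi}{\Phi}\le\la\zeta\beta|H_\parallel|\zeta\beta\ra-E\le C .
\]
By the Cauchy-Schwarz inequality, the first integral is at least $\mu_k''+(\mu_k')^2$. Hence $(e^{\mu_k})''\le\nu^2e^{\mu_k}$ with a constant $\nu>0$. Since $e^{\mu_k}>0$, the maximum principle yields
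\[
e^{\mu_k(r)}\ge e^{\mu_k(r_1)}\,\frac{\sinh\nu r}{\sinh\nu r_1}\ge c\,r\qquad(0<r\le r_0).
\]
For $r,r'\le r_0$, Jensen's inequality now gives
\[
\int\zeta^2\beta^2\,\hat\Phi_K(\omega,r,\xi)\,\hat\Phi_{K+1}(\omega,r',\xi)\,d\omega\,d\xi\ge e^{\mu_K(r)+\mu_{K+1}(r')}\ge c\,rr' .
\]
Since $\beta$ is bounded, for every $\delta\le\delta_0=r_0/2$ we obtain
\be\label{lower}
\int\zeta^2\,\tau_\omega\,d\omega\ge c .
\ee
By (\ref{factor}), $|u_k|=\rho_k+o(1)$ in $L^2$. Equations (\ref{fiber}), (\ref{zeta}) and (\ref{lower}) prove the second statement in (\ref{prop}). This completes the proof of the Proposition, and hence of the Theorem. $\Box$

Finally, we comment on the initial state and on the drift. Reference~\cite{Reply} noted that the oscillations had been predicted only for the ground state, which is hard to prepare without a gap. In the Theorem, $\varepsilon_0$ does not depend on $N$ or $g$. The initial excitation energy may thus greatly exceed both the level spacing and the energy $1/g$ exchanged during a cycle. On the other hand, we have not shown that $A(t)$ is constant. The Theorem therefore bounds the mean velocity over the $N_B$ periods by $O(1/g)$, but it does not decide whether the drift velocity is linear in $F$.

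To conclude, a strongly coupled impurity of any mass, including a light one, performs Bloch oscillations in the Tonks-Girardeau gas in the thermodynamic limit. They persist for arbitrarily small forces below a threshold that does not depend on the system size. The gap whose absence was stressed in Ref.~\cite{Reply} is not needed. The force supplies little energy, and low energy alone locks the phase of the tunneling amplitude to the total momentum. The case of a light impurity at weak coupling, where the kinetic theory \cite{GLC} applies, is not covered by our argument.

\begin{thebibliography}{99}
\bibitem{GK} D. M. Gangardt and A. Kamenev, Phys. Rev. Lett. {\bf 102}, 070402 (2009).
\bibitem{SGK} M. Schecter, D. M. Gangardt, and A. Kamenev, Ann. Phys. (N.Y.) {\bf 327}, 639 (2012).
\bibitem{SKGL} M. Schecter, A. Kamenev, D. M. Gangardt, and A. Lamacraft, Phys. Rev. Lett. {\bf 108}, 207001 (2012).
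\bibitem{GLC} O. Gamayun, O. Lychkovskiy, and V. Cheianov, Phys. Rev. E {\bf 90}, 032132 (2014).
\bibitem{Comment} M. Schecter, D. M. Gangardt, and A. Kamenev, Phys. Rev. E {\bf 92}, 016101 (2015).
\bibitem{Reply} O. Gamayun, O. Lychkovskiy, and V. Cheianov, Phys. Rev. E {\bf 92}, 016102 (2015).
\bibitem{LGC} O. Lychkovskiy, O. Gamayun, and V. Cheianov, Phys. Rev. B {\bf 98}, 024307 (2018), arXiv:1804.03726.
\bibitem{SGK16} M. Schecter, D. M. Gangardt, and A. Kamenev, New J. Phys. {\bf 18}, 065002 (2016), arXiv:1601.00628.
\bibitem{Meinert} F. Meinert, M. Knap, E. Kirilov, K. Jag-Lauber, M. B. Zvonarev, E. Demler, and H.-C. N\"agerl, Science {\bf 356}, 945 (2017).
\bibitem{Scopa} S. Scopa, P. Zechmann, M. Knap, J. De Nardis, and A. Bastianello, arXiv:2605.18957 (2026).
\bibitem{Lamacraft} A. Lamacraft, Phys. Rev. B {\bf 79}, 241105 (2009).
\bibitem{Grisvard} P. Grisvard, {\em Elliptic Problems in Nonsmooth Domains} (Pitman, Boston, 1985), Secs. 3.2 and 4.3.
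\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976).
\bibitem{McGuire} J. B. McGuire, J. Math. Phys. {\bf 6}, 432 (1965).
\bibitem{DG} J. Derezi\'nski and C. G\'erard, Rev. Math. Phys. {\bf 11}, 383 (1999).
\bibitem{FNT} V. Ferone, C. Nitsch, and C. Trombetti, {\em A remark on optimal weighted Poincar\'e inequalities for convex domains}, arXiv:1207.0680 (2012).
\end{thebibliography}

\end{document}
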